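\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the endpoint Stein--Tomas theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bak and Seeger, the endpoint
Lorentz space form of the Stein--Tomas inequality for general measures.
It rests on Plancherel's theorem and the Cauchy--Schwarz inequality, and
uses no interpolation. The same argument yields their estimate for
oscillatory integral operators of Carleson--Sj\"olin--H\"ormander type.
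\end{abstract}

\maketitle

\section{Introduction and statement of results}

\noindent{\bf Fourier restriction.}
Let $0<a<d$, $b>0$ and $A,B\ge1$. We consider probability measures $\mu$
on $\R^d$ with
\begin{align}
\mu(\cB(\xi,\delta))&\le A\delta^a, \qquad \xi\in\R^d,\ 0<\delta\le1,
\label{ball}\\
|\widehat\mu(x)|&\le B|x|^{-b}, \qquad |x|\ge1. \label{decay}
\end{align}
Here $\cB(\xi,\delta)$ is the ball with center $\xi$ and radius $\delta$,
and Fourier transforms are formed with the kernel $e^{-2\pi i x\cdot\xi}$.
Put
\[
p_\circ=\frac{2(d-a+b)}{2(d-a)+b}.
\]
Extending the work of Tomas \cite{To} on the sphere, Mockenhaupt \cite{Mo}
and Mitsis \cite{Mi} showed that the Fourier transform maps $L^p(\R^d)$ to
$L^2(d\mu)$ when $1\le p<p_\circ$. For the sphere the case $p=p_\circ$ is
due to Stein (see \cite{St2}). Bak and Seeger \cite[Theorem 1.1]{BS}
reached the endpoint for all such measures, and did so in the larger
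Lorentz space $L^{p_\circ,2}$. Writing $f^*$ for the decreasing
rearrangement of $|f|$, we use the quasinorm
\[
\|f\|_{p,2}=\Big(\int_0^\infty s^{2/p-1}f^*(s)^2\,ds\Big)^{1/2}.
\]
Our purpose is to give a simpler proof of their theorem. Throughout, $C_d$
denotes a constant that depends only on $d$.

\begin{theorem}[Bak--Seeger]\label{main}
If the probability measure $\mu$ satisfies \eqref{ball} and \eqref{decay},
then for all $f\in L^1\cap L^{p_\circ,2}(\R^d)$
\[
\int|\widehat f\,|^2\,d\mu\le C_d\Big(1+\frac{d-a}{b}\Big)
A^{\frac b{d-a+b}}B^{\frac{d-a}{d-a+b}}\,\|f\|_{p_\circ,2}^2 .
\]
\end{theorem}

By density the restriction operator extends to $L^{p_\circ,2}$ with the
same bound. The factor $1+(d-a)/b$ is at most $1+d/\min I$ when $a,b$ lie
in a compact interval $I\subset(0,\infty)$, so the statement includes the
uniformity asserted in \cite{BS}. The assumption $b\le a/2$ made there is
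not needed.

The proof in \cite{BS} has three stages. A dyadic decomposition of
$\widehat\mu$ and Bourgain's interpolation trick \cite{Bo} give a
restriction estimate on $L^{p_\circ,1}$. That estimate is applied to
modulations of $f$, and a second use of the trick gives off-diagonal
restricted weak type bounds for convolution with $\widehat\mu$. Duality and
real interpolation of Lorentz spaces complete the argument. The simplest
earlier proof known to us is that of Hickman and Wright \cite{HW}. They
replace each use of Bourgain's trick by a splitting at a single scale, an
argument they attribute to Carbery, and they keep the three stages.
Carnovale, Fraser and de Orellana adapt the scheme of \cite{BS} to the
Fourier spectrum in \cite{CFO1}. In \cite{CFO2} they obtain the Lebesgue
space endpoint by complex interpolation, under a potential condition
stronger than \eqref{ball}.

The proof in \S\ref{restr} has one stage. Let $N$ be the best constant in
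the desired inequality, for functions supported in a fixed ball. We cut
$f$ into pieces according to the size of its values, and estimate the
interaction of two pieces by tiling $\R^d$ with cubes. Summing a geometric
series gives $N^2\lesssim N+1$, which proves the theorem. There is no
preliminary restriction estimate, no smooth decomposition of
$\widehat\mu$, and no interpolation or duality of Lorentz spaces.

\medskip

\noindent{\it Remarks.}
(i) The ingredients have clear precedents. Using a restriction estimate to
improve the $L^2$ bound for the near part of the kernel is the central
idea of \cite{BS}; for the sphere see Guti\'errez \cite{Gu}. Applying such
an estimate cube by cube goes back to the argument of Fefferman and Stein
for Bochner--Riesz means \cite{Fe}. The decomposition of $f$ by size, and
the summation by almost orthogonality, follow Keel and Tao \cite{KT}. The
local $L^2$ estimate that we derive from \eqref{ball} is classical; compare
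\cite{AH}, \cite{Str}. Absorbing a best constant is also a familiar device.
Our contribution is to combine these so that the inequality is proved
directly from itself.

(ii) The off-diagonal convolution estimates in
\cite[Proposition 2.1]{BS}, which have their own interest, are bypassed
and not reproved.

\medskip

\noindent{\bf Oscillatory integral operators.}
The argument does not depend on translation invariance, so it also applies
to
\[
T_\lambda f(x)=\int_{\R^{d-1}}e^{i\lambda\varphi(x,y)}\zeta(x,y)f(y)\,dy,
\qquad x\in\R^d,\ \lambda\ge1 .
\]
Here $\zeta\in C_c^\infty(\R^d\times\R^{d-1})$, and $\varphi$ is real and
smooth near the support of $\zeta$. Let $1\le\kappa\le d-1$, and suppose
that on this support, for all unit vectors $u\in\R^d$,
\begin{equation}\label{curv}
\rank\varphi_{xy}=d-1,\qquad
\nabla_y(u\cdot\varphi_x)=0\ \Longrightarrow\
\rank\nabla_y^2(u\cdot\varphi_x)\ge\kappa .
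\end{equation}
The following result is \cite[Theorem 1.2]{BS}. It sharpens an estimate of
Stein \cite{St1}.

\begin{theorem}[Bak--Seeger]\label{osc}
Assume \eqref{curv} and put $q_\circ=2+4/\kappa$. Then $T_\lambda$ maps
$L^2(\R^{d-1})$ to $L^{q_\circ,2}(\R^d)$ with norm
$O(\lambda^{-d/q_\circ})$.
\end{theorem}

The proof in \cite{BS} involves a second $TT^*$ argument and two
rescalings. In \S\ref{oscsect} we need only two textbook estimates. We do
not treat the operators with fold singularities that are also studied in
\cite{BS}.

\section{Proof of Theorem \ref{main}}\label{restr}

We deduce the theorem from a statement about operators with values in a
Hilbert space $H$, whose norm is written $\|\cdot\|$. Cubes have sides
parallel to the axes.

\begin{proposition}\label{prop}
Let $R:L^1(\R^d)\to H$ be bounded and linear, and let
$\alpha,b,M_0,M_1>0$. Suppose that for all $r>0$ and $f,g\in L^1\cap L^2$,
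\begin{align}
\|Rg\|^2&\le M_0r^\alpha\|g\|_2^2
&&\text{if $g$ vanishes off a cube of side $3r$,}\label{near}\\
|\inn{Rf}{Rg}|&\le M_1r^{-b}\|f\|_1\|g\|_1
&&\text{if $f(x)g(y)=0$ for $|x-y|<r$.}\label{far}
\end{align}
Let $\theta=\alpha/(\alpha+b)$ and $2/p=1+\theta$. Then
\[
\|Rf\|^2\le C_d(1+\alpha/b)\,M_0^{1-\theta}M_1^{\theta}\,\|f\|_{p,2}^2,
\qquad f\in L^1\cap L^{p,2}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Take $H=L^2(d\mu)$ and $Rf=\widehat f$, so that $\|Rf\|\le\|f\|_1$. Since
$\mu$ has mass one and $A,B\ge1$, the bounds \eqref{ball} and
\eqref{decay} hold for all $\delta>0$ and all $x\neq0$. The identity
\[
\inn{Rf}{Rg}=\iint \widehat\mu(x-y)f(x)\overline{g(y)}\,dx\,dy
\]
gives \eqref{far} with $M_1=B$.

For \eqref{near} we may center the cube at the origin, because translating
$g$ does not change $|\widehat g|$. Let $\delta=(9\sqrt d\,r)^{-1}$, and
let $\nu$ be the indicator function of $\cB(0,\delta)$ divided by its
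volume. For $x$ in the cube and $|\eta|\le\delta$ we have
$2\pi|x\cdot\eta|\le\pi/3$, so $\widehat\nu\ge1/2$ on the cube. Thus
$g=\widehat\nu\,h$ with $\|h\|_2\le2\|g\|_2$. Then
$\widehat g=\nu*\widehat h$, and $|\widehat g|^2\le\nu*|\widehat h|^2$ by
Cauchy--Schwarz. By \eqref{ball} and Plancherel's theorem,
\[
\int|\widehat g|^2\,d\mu
\le\int|\widehat h(\eta)|^2\,
\frac{\mu(\cB(\eta,\delta))}{|\cB(0,\delta)|}\,d\eta
\le C_dA\,r^{d-a}\|g\|_2^2 .
\]
So Proposition \ref{prop} applies with $\alpha=d-a$ and $M_0=C_dA$. These
values give $p=p_\circ$ and the asserted bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Put $\beta=b/\alpha$, so that $1/\theta=1+\beta$. After multiplying $R$ by
a constant we may assume $M_0^{1-\theta}M_1^\theta=1$, that is,
$M_1=M_0^{-\beta}$. In terms of $t=M_0r^\alpha$, the constants in
\eqref{near} and \eqref{far} are then $t$ and $t^{-\beta}$.

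Fix a ball $\Omega$, and let $N$ be the least constant such that
\begin{equation}\label{best}
\|Rf\|^2\le N^2\|f\|_{p,2}^2=N^2\int_0^\infty s^\theta f^*(s)^2\,ds
\end{equation}
for all simple functions $f$ vanishing off $\Omega$. It is finite, since
for such functions
$\|f\|_1\le(\int_0^{|\Omega|}s^{-\theta}ds)^{1/2}\|f\|_{p,2}$ and
$\theta<1$. It suffices to show that $N^2\le C_d(1+1/\beta)$. Indeed,
every $f\in L^1$ is the $L^1$ limit of simple functions of bounded support
that are dominated by $|f|$.

Let $f$ be simple and vanish off $\Omega$, and put $m_k=2^{k/\theta}$ for
$k\in\Z$. Arrange the level sets of $|f|$ in order of decreasing value, and
cut them where the accumulated measure reaches the numbers $m_k$. This is
possible because Lebesgue measure has no atoms. We obtain $f=\sum_kf_k$,
with convergence in $L^1$, where $f_k$ is the restriction of $f$ to a set
of measure at most $m_k$ and
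$\|f_k\|_2^2=\int_{m_{k-1}}^{m_k}f^*(s)^2\,ds$. Put
$c_k=2^{k/2}\|f_k\|_2$. Then, for every cube $Q$,
\begin{equation}\label{pieces}
\sum_kc_k^2\le2\|f\|_{p,2}^2,\qquad
\|f_k\one_Q\|_{p,2}\le2^{k/2}\|f_k\one_Q\|_2,\qquad
\|f_k\|_1\le2^{\beta k/2}c_k .
\end{equation}
The first two bounds hold because $s^\theta\ge2^{k-1}$ for $s\ge m_{k-1}$
and $s^\theta\le2^k$ for $s\le m_k$. The third is
$\|f_k\|_1\le m_k^{1/2}\|f_k\|_2$.

Let $j\le k$. Tile $\R^d$ by cubes $Q$ of side $r$, and let $Q^*$ be the
concentric cube of side $3r$. Then
\[
\inn{Rf_j}{Rf_k}=\sum_Q\inn{R(f_j\one_Q)}{R(f_k\one_{Q^*})}
+\sum_Q\inn{R(f_j\one_Q)}{R(f_k\one_{\R^d\setminus Q^*})}.
\]
In the first sum apply \eqref{best} to $f_j\one_Q$ and \eqref{near} to
$f_k\one_{Q^*}$. In the second apply \eqref{far}. Using \eqref{pieces},
Cauchy--Schwarz in $Q$, and the fact that $\sum_Q\one_{Q^*}=3^d$ almost
everywhere, we get
\begin{align}
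|\inn{Rf_j}{Rf_k}|
&\le N2^{j/2}t^{1/2}\sum_Q\|f_j\one_Q\|_2\|f_k\one_{Q^*}\|_2
+t^{-\beta}\|f_j\|_1\|f_k\|_1\notag\\
&\le\Big[3^{d/2}N\Big(\frac{t}{2^{k}}\Big)^{1/2}
+\Big(\frac{2^{(j+k)/2}}{t}\Big)^{\beta}\Big]c_jc_k .\label{window}
\end{align}
Choose $r$ so that $t=2^{(j+3k)/4}$. Both fractions then equal
$2^{-(k-j)/4}$. By symmetry, for all $j,k\in\Z$,
\[
|\inn{Rf_j}{Rf_k}|\le
\big(3^{d/2}N\,2^{-|j-k|/8}+2^{-\beta|j-k|/4}\big)c_jc_k .
\]
Sum over $j$ and $k$, using $2c_jc_k\le c_j^2+c_k^2$ and
$\sum_{n\in\Z}2^{-\varepsilon|n|}\le1+3/\varepsilon$. With \eqref{pieces}
this yields
\[
\|Rf\|^2\le2\big(25\cdot3^{d/2}N+1+12/\beta\big)\|f\|_{p,2}^2 .
\]
By the minimality of $N$ we have $N^2\le50\cdot3^{d/2}N+2+24/\beta$. As
$N$ is finite, it follows that $N^2\le C_d(1+1/\beta)$.
\end{proof}

\begin{remark}
The bracket in \eqref{window} is small when
$2^{(j+k)/2}\ll t\ll2^k$, and this range widens as $k-j$ grows. Had we
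applied \eqref{near} to both pieces, the first term would be small only for
$t\ll2^{(j+k)/2}$, and no choice of $t$ would give decay. This is the
reason for estimating $f_j$ by the unknown constant $N$. Nothing is lost,
because $N$ enters only to the first power.
\end{remark}

\section{Proof of Theorem \ref{osc}}\label{oscsect}

We use two standard estimates (see \cite{Ho} and
\cite[Chapters VIII and IX]{St2}). In both, the phase $\psi$ is real and
smooth, the amplitude $\chi$ is smooth and compactly supported, and
$\tau>0$. The bounds are uniform when $\psi$ and $\chi$ depend smoothly on
a parameter in a compact set.

\begin{itemize}
\item[(a)] If $\det\psi_{vy}\ne0$ on the support of $\chi$, the operator
on $L^2(\R^n)$ with kernel $e^{i\tau\psi(v,y)}\chi(v,y)$ has norm
$O(\tau^{-n/2})$.
\item[(b)] If at each point of the support of $\chi$ either
$\nabla\psi\ne0$ or $\rank\nabla^2\psi\ge\kappa$, then
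$\int e^{i\tau\psi(y)}\chi(y)\,dy=O(\tau^{-\kappa/2})$.
\end{itemize}

By a partition of unity we may suppose that $\zeta$ is supported in
$U\times V$, where $U$ and $V$ are small closed balls centered at $x_0$ and
$y_0$, and \eqref{curv} holds at $(x_0,y_0)$. We apply Proposition
\ref{prop} to $R=T_\lambda^*$, which is bounded from $L^1(\R^d)$ to
$H=L^2(\R^{d-1})$.

After permuting coordinates we have $x=(x',x_d)$ with
$\det\varphi_{x'y}\ne0$ on $U\times V$. By (a),
$\|T_\lambda f(\cdot,x_d)\|_2^2\lesssim\lambda^{1-d}\|f\|_2^2$ uniformly in
$x_d$. Integrating in $x_d$ gives
$\|T_\lambda f\|_{L^2(Q)}^2\lesssim\lambda^{1-d}r\|f\|_2^2$ for every cube
$Q$ of side $3r$. The adjoint inequality is \eqref{near}, with $\alpha=1$
and $M_0=C\lambda^{1-d}$.

For distinct $w,z\in U$ put $u=(w-z)/|w-z|$. The kernel of
$T_\lambda T_\lambda^*$ is
\[
K(w,z)=\int e^{i\lambda|w-z|\psi(y)}\zeta(w,y)\overline{\zeta(z,y)}\,dy,
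\qquad
\psi(y)=\int_0^1u\cdot\varphi_x(z+s(w-z),y)\,ds .
\]
Regard $u,w,z$ as independent parameters of $\psi$. The hypothesis of (b)
is an open condition. By \eqref{curv} it holds at $w=z=x_0$, $y=y_0$ for
every $u\in S^{d-1}$. By compactness it holds on all of
$S^{d-1}\times U\times U\times V$ if $U$ and $V$ are small enough. Hence
$|K(w,z)|\lesssim(\lambda|w-z|)^{-\kappa/2}$, which gives \eqref{far} with
$b=\kappa/2$ and $M_1=C\lambda^{-\kappa/2}$.

Now $\theta=2/(\kappa+2)$, so $p=q_\circ'$ and
$M_0^{1-\theta}M_1^\theta=C\lambda^{-d\kappa/(\kappa+2)}
=C\lambda^{-2d/q_\circ}$. Proposition \ref{prop} shows that
$\|T_\lambda^*g\|_2\lesssim\lambda^{-d/q_\circ}\|g\|_{q_\circ',2}$, and the
theorem follows from the duality of $L^{q_\circ',2}$ and $L^{q_\circ,2}$.
\qed

\end{document}
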